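# A short proof of the asymptotic behaviour of variations of pure polarized TERP structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki described the asymptotic behaviour of a variation of pure polarized TERP structures, and of its new supersymmetric index, by three successive reductions. We give a short proof of his result, based on the maximum principle and on exponential dichotomy for linear differential equations. His theorem on HS-orbits, conjectured by Hertling and Sevenheck, follows from the same construction.

## 1 Introduction

In [Mo1] and [Mo2], Mochizuki simplified harmonic bundles near a normal crossing divisor in three steps:

$$\boxed{\text{wild}}\Longrightarrow\boxed{\text{tame}}\Longrightarrow\boxed{\text{twistor nilpotent orbit}}\Longrightarrow\boxed{\text{nilpotent orbit of split type}}$$

In [Mo3] he carried these steps over to the TERP structures of Hertling [H] and the integrable twistor structures of Sabbah [Sa]. He proved that each step approximates the new supersymmetric index. Our purpose is to simplify that proof.

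By a *variation* we mean a variation of pure polarized integrable twistor structures of weight $0$. It is a harmonic bundle $(E,\bar\partial,\theta,h)$ with two endomorphisms $U$ and $Q$, and $Q$ is the new supersymmetric index (Subsection 2.1). The TERP case is the one with a real structure. We set $X=\Delta^n$, $X^*=X-\{z_1\cdots z_\ell=0\}$ and $Y=\{z_1=\dots=z_\ell=0\}$, and we shrink $X$ around the origin whenever necessary.

We say that a variation $\mathcal E_0$ on $X^*$ *approximates $\mathcal E$ up to $O(\eta)$* if there is a $C^\infty$ isometry $u:E_0\to E$ with
$$|u^{-1}Uu-U_0|+|u^{-1}Qu-Q_0|=O(\eta).$$
The pull back of $u$ to $\mathbb P^1\times X^*$ preserves the pairing and the $\mathbb P^1$-holomorphic structure exactly, and the connection along $\mathbb P^1$ up to $O(\eta)$. So it is an approximating map in the sense of [Mo3]. By Weyl's inequality, the eigenvalues of $Q$ and $Q_0$ differ by $O(\eta)$.

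**Theorem 1.1** (Mochizuki). *The following holds near the origin, for some $\epsilon>0$.*

* **(a)** *Let $V=\bigoplus V_k$ be a variation of polarized mixed integrable twistor structures of split type on $Y$. On its nilpotent orbit $\mathrm{TNIL}(V)$, the eigenvalues of $Q$ are those of $\bigoplus V_k\otimes\mathcal O(-k,0)$. In particular, they do not depend on $z_1,\dots,z_\ell$.*
* **(b)** *For any variation $V$ of polarized mixed integrable twistor structures on $Y$, $\mathrm{TNIL}(V)$ is pure and polarized. It is approximated by $\mathrm{TNIL}(\mathrm{Gr}^WV)$ up to $O\bigl(\sum_{i\le\ell}(-\log|z_i|)^{-1/2}\bigr)$.*
* **(c)** *The limit mixed twistor structures $V_{\boldsymbol a}$ of a tame variation $\mathcal E$ are integrable, and $\bigoplus\mathrm{TNIL}(V_{\boldsymbol a})\otimes L(\boldsymbol a)$ approximates $\mathcal E$ up to $O\bigl(\sum_{i\le\ell}|z_i|^\epsilon\bigr)$.*
* **(d)** *Let $\mathcal E$ be unramifiedly good wild, with auxiliary sequence $m(0),\dots,m(L)$. Its Stokes reductions $\bigoplus\mathrm{Gr}_a^{m(0)}\mathcal E$ and $\bigoplus\mathrm{Gr}^{\rm full}_{\mathfrak a}\mathcal E$ are variations. They approximate $\mathcal E$ up to $O(e^{-\epsilon|z^{m(0)}|})$ and $O(e^{-\epsilon|z^{m(L)}|})$, respectively. Each $\mathrm{Gr}^{\rm full}_{\mathfrak a}\mathcal E\otimes L(-\mathfrak a)$ is tame.*

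*A real structure is inherited by each reduction.*

Consequently, the eigenvalues of $Q$ converge as $(z_1,\dots,z_\ell)\to0$, with the rate given in (b). In (c) we obtain a single map on the whole neighbourhood, whereas [Mo3] obtains this rate on regions where the $|z_i|$ are ordered.

For (b) and (c), the proof in [Mo3] uses the several-variable norm estimate in terms of compatible weight filtrations. We use the maximum principle instead. It reduces both estimates to the locus $|z_1|=\dots=|z_\ell|$, where all the logarithms agree.

For (d), the proof in [Mo3] uses the meromorphic prolongation and the reduction theorem for wild harmonic bundles [Mo2], with further estimates for the connection along $\mathbb P^1$. We use none of these. We split the flat bundle along complete lines and remove the Stokes factors by an explicit formula.

**Remark 1.2.** We quote two analytic results on harmonic bundles, neither of which involves $U$ or $Q$. One is Simpson's bound for the Higgs field on a disc. The other is the existence of the tame prolongation and of the limit mixed twistor structure [Mo1], which is needed to state (c) and is also quoted in [Mo3]. From [Mo2] we take only the description of the Stokes reduction, in order to recognize the object that we construct.

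**Remark 1.3.** Subharmonicity of norms of flat sections goes back to Simpson [Si]. Sabbah and Schnell [SS] use it to compare Hodge metrics, and they use the maximum principle to control parameters. The perturbation scheme of Lemma 2.3 and the splitting in Subsection 3.3 follow [Mo3], and the model in Subsection 3.1 comes from [Mo1] and [Mo3]. The integrability of the limit is due to Hertling and Sevenheck [HS2]. Splitting by two opposite directions is classical [BJL], [C]. Dubrovin [Du] and Hertling and Sevenheck [HS1] treated Stokes factors as small perturbations in proving the converse of Corollary 6.2.

**Outline of this paper.** Section 2 contains the lemmas used throughout. We prove (a) and (b) in Section 3, (c) in Section 4, and (d) in Section 5. Section 6 treats HS-orbits.

## 2 Preliminary

### 2.1 Integrable twistor structure

Let $(E,\bar\partial,\theta,h)$ be a harmonic bundle on $M$, with Chern connection $\nabla=\partial+\bar\partial$. Let $\mathcal E$ be the pull back of $E$ to $\mathbb P^1\times M$. A variation is given by endomorphisms $U$ and $Q=Q^\dagger$ such that
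$$\mathbb D=\nabla+\lambda^{-1}\theta+\lambda\theta^\dagger+d_\lambda+\mathcal A\,\frac{d\lambda}{\lambda},\qquad \mathcal A=\lambda^{-1}U-Q-\lambda U^\dagger,$$
is flat. This amounts to
$$\bar\partial U=0,\quad [U,\theta]=0,\quad \partial U=[\theta,Q]-\theta,\quad \bar\partial Q=[\theta^\dagger,U].\tag{1}$$
The metric $h$ defines a flat pairing $S$ between the fibres over $\lambda$ and $\sigma(\lambda)=-1/\bar\lambda$.

Conversely, consider a $C^\infty$ bundle on $\mathbb P^1\times M$ with a flat connection having poles of this type, and with a flat Hermitian pairing. It comes from a variation exactly when it is *pure and polarized*: it is holomorphically trivial on each $\mathbb P^1$, and $S$ is positive on global sections [H], [Sa]. The Higgs bundle is then the restriction to $\lambda=0$, where $U$ is induced by $\lambda^2\mathbb D(\partial_\lambda)$. A real structure is a flat antilinear involution covering $\lambda\mapsto1/\bar\lambda$ and compatible with $S$. It is an isometry for $h$.

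We write $\mathcal O(p,q)$ for $\mathcal O_{\mathbb P^1}(p\cdot0+q\cdot\infty)$ with the connection $d$. Twisting by it reduces any weight to $0$. For a holomorphic function $\mathfrak a$, the rank one variation $L(\mathfrak a)$ has $\theta=d\mathfrak a$, $U=-\mathfrak a$ and $Q=0$. For $\boldsymbol a\in\mathbb R^\ell$, $L(\boldsymbol a)$ is the unitary line bundle with connection $d-\sum a_i\,dz_i/z_i$ and $U=Q=0$.

### 2.2 Flat sections and the maximum principle

For $\lambda\in\mathbb C$, a section $s$ of a harmonic bundle is *$\lambda$-flat* if $(\bar\partial+\lambda\theta^\dagger)s=0$ and $(\lambda\partial+\theta)s=0$.

**Lemma 2.1.** *If $t$ is a linear combination or an integral of $\lambda$-flat sections, where $\lambda$ may vary, then $|t|^2$ is plurisubharmonic. If $s$ is $\lambda$-flat with $\lambda\ne0$, then $\log|s|$ is plurisubharmonic.*

**Proof.** Restrict to a curve and write $\theta=A\,dz$, so that $[\nabla_z,\nabla_{\bar z}]=-[A,A^\dagger]$. A $\lambda$-flat section satisfies $\nabla_z\nabla_{\bar z}s=A^\dagger As$ and $\nabla_{\bar z}\nabla_zs=AA^\dagger s$. These linear equations do not involve $\lambda$, so $t$ satisfies them too. Hence
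$$\partial_z\partial_{\bar z}|t|^2=|\nabla_zt|^2+|\nabla_{\bar z}t|^2+|At|^2+|A^\dagger t|^2.\tag{2}$$
For $t=s$ and $\lambda\neq0$, the Cauchy–Schwarz inequality gives
$$|s|^2\,\partial_z\partial_{\bar z}|s|^2\ge(2+|\lambda|^2+|\lambda|^{-2})\,|(As,s)|^2=\bigl|\partial_z|s|^2\bigr|^2.\qquad∎$$

We set $T_\rho=\{z\in X: |z_1|=\dots=|z_\ell|=\rho\}$.

**Lemma 2.2.** *Let $f$ be plurisubharmonic on $X^*$. Suppose that, for each $i\le\ell$, $f\le o(-\log|z_i|)$ as $z_i\to0$ with the other variables fixed. Then $f(z)\le\sup_{T_\rho}f$ whenever $|z_1|,\dots,|z_\ell|\le\rho$.*

**Proof.** Apply the maximum principle in $z_1$ to $f+\epsilon\log|z_1|$ and let $\epsilon\to0$. Repeat for $z_2,\dots,z_\ell$. ∎

### 2.3 Perturbation

Let $(E_0,h_0,U_0,Q_0)$ be a variation over a point, with connection $\mathbb D_0$ and pairing $S_0$. On the same $C^\infty$ bundle, let $\mathbb D_0+B$ be another integrable twistor structure, with a flat Hermitian pairing $S$. We measure $B$ with $h_0$ and a fixed metric of $\Omega^{1,0}_{\mathbb P^1}(2\cdot0+2\cdot\infty)\oplus\Omega^{0,1}_{\mathbb P^1}$.

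**Lemma 2.3.** *There are $\eta_0,C>0$, depending only on the rank, with the following property. If $|B|+|S-S_0|\le\eta\le\eta_0$, then $(\mathbb D_0+B,S)$ is pure and polarized, and there is an isometry $u$ from $E_0$ to its space of global sections with*
$$|u^{-1}Uu-U_0|+|u^{-1}Qu-Q_0|\le C\eta\,(1+|U_0|+|Q_0|).$$
*Moreover, $u$ depends smoothly on parameters.*

**Proof.** Since $H^1(\mathbb P^1,\mathcal O)=0$, the operator $\bar\partial$ maps $\{f\in W^{1,4}(\mathbb P^1):f(0)=0\}$ isomorphically onto the $(0,1)$-forms of class $L^4$. As $W^{1,4}\subset C^0$, a Neumann series solves
$$\bar\partial g+B^{0,1}g=0,\qquad g(0)=1,\qquad \|g-1\|_{W^{1,4}}=O(\eta).$$
The solution is smooth, also in parameters, and it is a global holomorphic frame. Its Gram matrix $G$ for $S$ is holomorphic on $\mathbb P^1$, hence constant, and $G=1+O(\eta)$. This proves purity and positivity.

Put $u=gG^{-1/2}$. In the frame $u$, the coefficient of $d\lambda/\lambda$ in the connection differs from $\mathcal A_0$ by $O(\eta(1+|U_0|+|Q_0|))$ in $L^4(1/2<|\lambda|<2)$. Both are Laurent polynomials in $\lambda^{-1},1,\lambda$, so their coefficients obey the same estimate. ∎

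## 3 Integrable twistor nilpotent orbit

Let $(V,W,N_1,\dots,N_\ell,S)$ be a variation of polarized mixed integrable twistor structures of weight $0$ on $Y$. Thus the $N_i:V\to V\otimes\mathcal O(1,1)$ are flat, commute, and are skew for $S$. For every $y\in\mathbb R_{>0}^\ell$, $W$ is the weight filtration of $N(y)=\sum y_iN_i$, and $S$ polarizes the primitive parts.

We view $N_i$ as an endomorphism $\nu_i$ with simple poles at $0$ and $\infty$, normalized as in [Mo1, §3.5]. The bundle $\mathrm{TNIL}(V)$ is obtained from the pull backs of the two charts of $V$. They carry the connections $\mathbb D+\sum\nu_i\,dz_i/z_i$ and $\mathbb D-\sum\nu_i\,d\bar z_i/\bar z_i$, and are glued by $\exp(-\sum y_i\nu_i)$, where $y_i=-\log|z_i|^2$. Over a given point of $Y$, the resulting bundle on $\mathbb P^1$ depends only on $y$. We denote it by $V(y)$.

### 3.1 Split type

Let $V=\bigoplus V_k$, with $V_k$ pure of weight $k$. The Lefschetz decomposition for $N(y)$ is flat. It writes $V$ as $\bigoplus_k P_k\otimes\mathrm{Sym}^kV^{[2]}$, where $P_k$ is pure and polarized of weight $0$, and $N(y)$ acts through the standard model $V^{[2]}=\mathcal O(1,0)\oplus\mathcal O(0,-1)$. The reglued model is pure and polarized [Mo1, §3.7], and therefore so is $V(y)$.

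Let $e_+,e_-$ be the flat generators of the two summands of $V^{[2]}$. Then $\sum y_i\nu_i$ sends $e_+$ to $ce_-$ for a constant $c\neq0$. The reglued model has the global frame $e_++ce_-,\ \lambda^{-1}e_+$, in which $Q=\mathrm{diag}(0,1)$. These are also the eigenvalues of $Q$ on
$$\bigoplus_k V^{[2]}_k\otimes\mathcal O(-k,0)=\mathcal O\oplus\mathcal O(1,-1).$$
Both constructions commute with sums, tensor products and symmetric powers. This proves (a).

### 3.2 Endomorphisms commuting with the nilpotent maps

Let $V$ still be of split type. Let $|\cdot|_y$ be the norm of $V(y)$, and put $\mathbf 1=(1,\dots,1)$.

**Lemma 3.1.** *Let $f$ be an endomorphism of the fibre of $V$ at $\lambda\in\mathbb C$, homogeneous of degree $-k\le0$, which commutes with every $\lambda\nu_i$. Then*
$$|f|_y\le(\min_i y_i)^{-k/2}\,|f|_{\mathbf 1}.$$

**Proof.** As a constant section over $(\Delta^*)^\ell$, $f$ is $\lambda$-flat. By Lemma 2.1, $F(y)=|f|_y^2$ is plurisubharmonic in $z$, hence convex in $y$. Multiplication by $t^j$ on $V_j$ is an isometry $V(y)\to V(t^{-2}y)$. So $F$ is homogeneous of degree $-k$.

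For $y,y'\in\mathbb R^\ell_{>0}$, the convex function $F(y+ty')=t^{-k}F(y'+y/t)$ is bounded as $t\to\infty$, so it is non-increasing in $t$. Hence $F(y)\le F(r\mathbf 1)=r^{-k}F(\mathbf 1)$ for every $0<r<\min y_i$. ∎

The endomorphism $U$ of the fibre at $\lambda=0$ is independent of $y$, has degree $0$, and commutes with the $\lambda\nu_i$. By the lemma and (a), both $U$ and $Q$ are bounded near the origin on an orbit of split type.

### 3.3 Proof of (b)

Put $V^0=\mathrm{Gr}^WV$. Let $K\subset\mathrm{Hom}(V^0,V)$ be the joint kernel of the maps $f\mapsto N_if-fN_i$. Morphisms of mixed twistor structures have constant rank on $\mathbb P^1$ and are strict [Mo0, Lemma 2.20], and by flatness the ranks are also constant on $Y$. So $K$ is a subbundle, and $\mathrm{Gr}^WK$ is the corresponding kernel in $\mathrm{End}(V^0)$. Lift the identity to a $C^\infty$ section of $W_0K$, and use it to identify $V^0$ with $V$.

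This identification commutes with the $\nu_i$, so it also identifies $V^0(y)$ with $V(y)$. The connections along $\mathbb P^1$ differ by a form $B$, and the pairings are related by $S=S^0((1+H)\,\cdot\,,\cdot)$. Both $B$ and $H$ are independent of $y$, commute with the $\nu_i$, and strictly lower $W$.

Apply Lemma 3.1 to their homogeneous components. We obtain $|B|+|H|=O((\min y_i)^{-1/2})$, uniformly on $\mathbb C$ and so, by continuity, on $\mathbb P^1$. The bound is locally uniform on $Y$. Lemma 2.3 now gives (b). In particular, $U$ and $Q$ are bounded on $\mathrm{TNIL}(V)$. A real structure preserves $W$ and passes to $\mathrm{Gr}^W$. ∎

**Remark 3.2.** Purity and positivity were obtained without using the connection along $\mathbb P^1$. So we have also proved, without integrability, that a polarized mixed twistor structure gives a nilpotent orbit. This is the new implication in [Mo3, Theorem 4.1]. The converse is quoted there from [Mo1, Theorem 12.22].

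## 4 Reduction from tame to twistor nilpotent orbit

### 4.1 Reduction

Let $\mathcal E$ be a tame variation. We first show that the residues of $\theta$ are nilpotent. Near a smooth point of $\{z_i=0\}$, let $\pi$ be the spectral projection of $\theta(z_i\partial_i)$ for the eigenvalues tending to $\alpha$. It is holomorphic and commutes with $\theta$ and $U$, and $\partial\pi$ is off-diagonal with respect to $\pi$. So (1) gives $d\operatorname{tr}(U\pi)=-\operatorname{tr}(\theta\pi)$. Integrating around $z_i=0$ gives $\alpha=0$.

For tame harmonic bundles with nilpotent residues, we quote two results from [Mo1]. The first is the prolongation [Mo1, §8, in particular Proposition 8.70].

**(T1)** The holomorphic sections of $\mathcal E$ which are $O(\prod|z_i|^{-\epsilon})$ for every $\epsilon>0$ form a vector bundle $\overline{\mathcal E}$ on $\mathbb C\times X$, on which $\lambda\mathbb D$ is logarithmic along $X$. Near each point of $\mathbb C\times Y$ it has a frame $(v_p)$, with weights $\boldsymbol a(p)\in(-1,0]^\ell$, having two properties.

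* The Gram matrix of the sections $v_p\prod|z_i|^{a_i(p)}$, and its inverse, are bounded by a power of $-\sum\log|z_i|$.
* On $\{z_i=0\}$, the $v_p$ with $a_i(p)\le c$ span the $c$-th step of the parabolic filtration. The residue of $\lambda\mathbb D$ preserves this filtration and has the single eigenvalue $-c\lambda$ on $\mathrm{Gr}_c$.

Let $V_{\boldsymbol a}$ be the graded piece of weight $\boldsymbol a$ on $\mathbb C\times Y$, and let $\lambda\nu_i$ be the nilpotent parts of the residues. Over $\lambda\ne0$, the residues of $\mathbb D$ have eigenvalues in $[0,1)$. So there $\overline{\mathcal E}$ is Deligne's extension [De], and its filtrations are given by generalized eigenspaces. With $q:X\to Y$ the projection, there is a unique flat isomorphism
$$\Phi:\ \bigoplus_{\boldsymbol a}\Bigl(q^*V_{\boldsymbol a},\ \mathbb D+\sum(\nu_i-a_i)\frac{dz_i}{z_i}\Bigr)\longrightarrow\overline{\mathcal E}\qquad\text{over }\mathbb C^*\times X\tag{3}$$
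inducing the identity on each $V_{\boldsymbol a}$. The dual extension on the conjugate manifold gives a second chart and a second such map. The two charts are glued by identifying multivalued flat sections through these maps, and are paired by restricting $S$ to $Y$ [Mo1, §11].

**(T2)** The resulting bundles on $\mathbb P^1\times Y$, again denoted by $V_{\boldsymbol a}$, are variations of polarized mixed twistor structures [Mo1, Theorem 12.22].

Put $\mathcal E_0=\bigoplus\mathrm{TNIL}(V_{\boldsymbol a})\otimes L(\boldsymbol a)$. By the definition of the gluing, $\Phi$ is an isomorphism $\mathcal E_0\to\mathcal E$ over $\mathbb C^*\times X^*$. It preserves the pairings, because a flat pairing between dual Deligne extensions is determined by its restriction to $Y$. Thus
$$\Phi(\sigma\lambda)^\dagger\,\Phi(\lambda)=1.\tag{4}$$

By uniqueness, $\overline{\mathcal E}$ over $\mathbb C^*$ is also Deligne's extension of the *total* connection. Hence $\lambda^2\mathbb D(\partial_\lambda)$ preserves $\overline{\mathcal E}$ and its filtrations over $\lambda\neq0$, and $\Phi$ is flat in the $\lambda$-direction as well. By Hartogs' theorem, the operator extends across $\{\lambda=0,\ z_1\cdots z_\ell=0\}$, and by continuity it still preserves the filtrations. The same holds at $\infty$.

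So the $V_{\boldsymbol a}$ are integrable. By (b), $\mathcal E_0$ is a tame variation with bounded $U_0$ and $Q_0$. Its prolongation $\overline{\mathcal E}_0$ is $\bigoplus q^*V_{\boldsymbol a}$ with the evident filtrations, again by uniqueness and Hartogs' theorem. A real structure preserves growth orders, so it passes to $\mathcal E_0$.

### 4.2 Proof of (c)

We show that $\Phi(\lambda)\in\mathrm{Hom}(E_0,E)$ is almost independent of $\lambda$.

**Estimate on $T_\rho$.** Let $f:\overline{\mathcal E}_0\to\overline{\mathcal E}$ be a local holomorphic map preserving the filtrations. In frames as in (T1), its entry $f_{pp'}$ contributes
$$|f_{pp'}|\prod_i|z_i|^{a_i(p')-a_i(p)}$$
to its norm, up to powers of logarithms. This entry is divisible by $z_i$ whenever $a_i(p)>a_i(p')$. Hence $|f|$ has at most logarithmic growth, and the entries with $\boldsymbol a(p)\ne\boldsymbol a(p')$ contribute $O(\rho^\epsilon)$ on $T_\rho$. If $f$ induces zero on every $V_{\boldsymbol a}$, the other entries vanish on $Y$, so $|f|=O(\rho^\epsilon)$ on $T_\rho$.

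The filtered maps form a coherent sheaf on $\mathbb C\times X$, which surjects onto $\bigoplus\mathrm{End}(V_{\boldsymbol a})$. By Cartan's Theorem B, the identity lifts to a filtered map $\Psi$, holomorphic for all $\lambda\in\mathbb C$. Then $\Phi-\Psi=O(\rho^\epsilon)$ on $T_\rho$ for $|\lambda|=1/3$.

Write $\Phi=\sum\Phi_k\lambda^k$. Since $\Psi$ has no negative Laurent coefficients, we get $|\Phi_k|\le C3^{-|k|}\rho^\epsilon$ on $T_\rho$ for $k<0$. The same argument applies to $\Phi^{-1}$, which equals $\sum(-1)^k\Phi_k^\dagger\lambda^{-k}$ by (4). This gives the bound for $k>0$. Therefore
$$|\Phi(\lambda)-\Phi_0|\le C\rho^\epsilon\qquad\text{on }T_\rho,\quad 1/2\le|\lambda|\le2.\tag{5}$$

**Estimate on $X^*$.** The section $\Phi(\lambda)$ is $\lambda$-flat and has logarithmic growth. Lemmas 2.1 and 2.2, applied to $\log|\Phi(\lambda)|$, show that it is bounded. Since $\Phi_0$ is the mean of $\Phi$ over the unit circle, $|\Phi(\lambda)-\Phi_0|^2$ is bounded and plurisubharmonic. By Lemma 2.2, (5) holds at every point of $X^*$, with $\rho=\max_{i\le\ell}|z_i|$.

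Now (4) gives $\Phi_0^\dagger\Phi_0=1+O(\rho^\epsilon)$. Put $u=\Phi_0(\Phi_0^\dagger\Phi_0)^{-1/2}$. On $|\lambda|=1$ we have $\Phi=u+O(\rho^\epsilon)$, and $\partial_\lambda\Phi=O(\rho^\epsilon)$ by Cauchy's estimate. Flatness in $\lambda$ gives
$$\mathcal A=\Phi\mathcal A_0\Phi^{-1}-\lambda(\partial_\lambda\Phi)\Phi^{-1}=u\mathcal A_0u^{-1}+O(\rho^\epsilon).$$
Comparing Fourier coefficients proves (c). In particular, $U$ and $Q$ are bounded. ∎

## 5 Reduction from wild to tame

### 5.1 Statement

Let $(E,\theta)=\bigoplus(E_{\mathfrak a},\theta_{\mathfrak a})$, where the $\theta_{\mathfrak a}-d\mathfrak a$ are tame and the $\mathfrak a$ form a good set of irregular values. In an auxiliary sequence $m(0),\dots,m(L),m(L+1)=0$ in $\mathbb Z^\ell_{\le0}$, each term is obtained from the previous one by adding $1$ to a coordinate. Every $\mathfrak a$ lies in $z^{m(0)}\mathcal O_X$, and the difference of two distinct irregular values is a unit times some $z^{m(j)}$ with $j\le L$.

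Renumber so that $m(1)=m(0)+(1,0,\dots,0)$. Put $\zeta=z^{m(0)}$ and $z'=(z_2,\dots,z_n)$. The truncation $a=c_a(z')\zeta$ of $\mathfrak a$ is defined by $\mathfrak a-a\in z_1\zeta\,\mathcal O_X$. Distinct truncations have distinct values $c_a(0)$. Let $E_a$ be the sum of the $E_{\mathfrak a}$ with truncation $a$, and let $\pi_a$ be the projection onto it.

**Proposition 5.1.** *There is a $C^\infty$ one-form $B$ on $\mathbb P^1\times X^*$, with values in $\mathrm{End}(\mathcal E)$, with the following properties.*

* *It vanishes to infinite order at $\lambda=0,\infty$, and its component along $\mathbb P^1$ is $O(e^{-\epsilon|\zeta|})$.*
* *The connection $\mathbb D+B$ is flat and preserves $S$ and any given real structure.*
* *$\mathcal E'=(\mathcal E,\mathbb D+B,S)$ is an orthogonal sum $\bigoplus\mathcal G_a$, where $\mathcal G_a$ restricts to $(E_a,\theta)$ at $\lambda=0$.*
* *$\mathcal G_a$ is the Stokes reduction $\mathrm{Gr}^{m(0)}_a\mathcal E$.*

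We first deduce (d), together with the bounds $U=O(|\zeta|)$ and $Q=O(1)$, by induction on $L$. By Lemma 2.3, $\mathcal E'$ is a variation. It approximates $\mathcal E$ with error $O(e^{-\epsilon|\zeta|}(1+|U|+|Q|))$. Since $e^{-\epsilon|\zeta|}$ is small, we may replace $U,Q$ by $U',Q'$ in this bound.

If $\mathfrak a$ has truncation $a$, then $\mathcal G_a\otimes L(-\mathfrak a)$ has the auxiliary sequence $m(1),\dots,m(L)$, and it is tame if $L=0$. By induction, or by Section 4, we get $U'=O(|\zeta|)$ and $Q'=O(1)$. So the error is $O(e^{-\epsilon|\zeta|/2})$, and $U,Q$ satisfy the required bounds. The full reduction is defined by this same recursion, and $|z^{m(j)}|\ge|z^{m(L)}|$. This proves (d).

### 5.2 Preliminary estimate

**Lemma 5.2** (Simpson's main estimate). *Let $(E,A\,d\zeta,h)$ be a harmonic bundle of rank $r$ on $\{|\zeta|<R\}$, with the eigenvalues of $A$ bounded by $M$. Then $|A(0)|\le C_r(M+R^{-1})$. Moreover, $\nabla A$ and $[A,A^\dagger]$ at $0$ tend to zero as $R\to\infty$, uniformly for fixed $r$ and $M$.*

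**Proof.** For the first assertion, see [Si] and [Mo4, §2.1.1]. If the second failed, there would be counterexamples with $R\to\infty$. Their Higgs fields and curvatures are uniformly bounded on $\{|\zeta|<R/2\}$. By Uhlenbeck compactness [U] and elliptic regularity, a subsequence converges smoothly, up to gauge, to a harmonic bundle on $\mathbb C$ with bounded $A$. Apply (2) to the $0$-flat section $A$ of $\mathrm{End}(E)$. The bounded subharmonic function $|A|^2$ is constant, so $\nabla A=0$ and $[A,A^\dagger]=0$. This is a contradiction. ∎

We call a punctured $z_1$-disc, with $z'$ fixed, a *slice*. On it $\zeta$ is a local coordinate, $|\zeta|\ge|z_1|^{-1}$, and $A=\theta(\partial_\zeta)$ has eigenvalues $c_a+O(|z_1|)$ on $E_a$. We write $o(1)$ for quantities tending to $0$ as $z_1\to0$, uniformly in $z'$ and $\lambda$.

Apply Lemma 5.2 on discs of radius $|\zeta|/2$. The $\pi_a$ are contour integrals of the resolvent of $A$. Also, by compactness, a bounded and almost normal matrix of fixed size is close to a normal one. Hence, with derivatives taken along the slice,
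$$A-\sum c_a\pi_a=o(1),\qquad\pi_a-\pi_a^\dagger=o(1),\qquad\nabla\pi_a=o(1).\tag{6}$$

Since $U$ commutes with the $\pi_a$, we get $|[A^\dagger,U]|=o(1)|U|$. By (1),
$$\partial_\zeta|U|^2=(Q,[A^\dagger,U])-(A,U),\qquad\nabla_{\bar\zeta}Q=[A^\dagger,U].$$
So $F=(1+|U|^2+|Q|^2)^{1/2}$ satisfies $|dF|\le(o(1)F+C)|d\zeta|$. Along any line $\zeta+tv$ in a slice, Gronwall's inequality gives
$$|U|+|Q|\le e^{o(|t|)}\qquad(t\to\pm\infty).\tag{7}$$

Finally, for $\lambda\in\mathbb C^*$, a flat section $s\ne0$ along a slice satisfies
$$d\log|s|=-\operatorname{Re}\bigl((\lambda^{-1}+\bar\lambda)(As,s)\,d\zeta\bigr)/|s|^2.\tag{8}$$

### 5.3 Flat decompositions

Put $w=|\lambda|+|\lambda|^{-1}$. Choose $\phi_0$ so that the numbers $\operatorname{Re}(c_a(0)e^{i\phi})$ are distinct for each of the eight directions $\phi=\phi_0+k\pi/4$. Then there is $\delta>0$ such that, for small $z'$ and for $\phi$ near these directions, the numbers $\operatorname{Re}(c_ae^{i\phi})$ differ by more than $\delta$. For $j\in\mathbb Z/4$, put $\phi_j=\phi_0+j\pi/2$ and
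$$\Omega_j=\{(\lambda,z)\in\mathbb C^*\times X^*:\ |\arg(\zeta/\lambda)-\phi_j|<\pi/3\}.$$

**Lemma 5.3.** *On $\Omega_j$ there is a $\mathbb D$-flat decomposition $\mathcal E=\bigoplus\mathcal E^j_a$ whose projections satisfy*
$$\Pi^j_a=\pi_a+o(1),\qquad\Pi_a^{j+2}(\sigma\lambda)^\dagger=\Pi_a^j(\lambda).$$
*It is preserved by any real structure.*

**Proof.** *Decomposition along a line.* Through a point of $\Omega_j$, draw the line $\zeta+tv$ $(t\in\mathbb R)$ with $v=e^{i\phi_{j+1}}\lambda/|\lambda|$. Its distance from $0$ is at least $|\zeta|/2$. So it lifts to the slice, and $|z_1|$ at most doubles on it.

By (6) and the Gram–Schmidt process, there is an orthogonal decomposition with projections $\pi'_a=\pi_a+o(1)$ and $\nabla\pi_a'=o(1)$. In an orthonormal frame which is parallel for the unitary connection $\sum\pi_a'\nabla\pi_a'$, flat sections along the line solve
$$\dot s+(\Lambda+K(t))s=0,\qquad\Lambda=\sum(\lambda^{-1}c_av+\lambda\bar c_a\bar v)\pi_a',\qquad\sup|K|=o(1)\,w.$$
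The matrix $\Lambda$ is constant. Its eigenvalues have real parts $\mu_a=w\operatorname{Re}(c_ae^{i\phi_{j+1}})$, which differ by more than $\delta w$.

We use the standard perturbation argument for dichotomies [C]. Let $\mu$ lie halfway between two consecutive $\mu_a$. The operator $d/dt+\Lambda-\mu$ has a Green function bounded by $e^{-\delta w|t-t'|/2}$. A Neumann series gives the Green function of $d/dt+\Lambda+K-\mu$, and the two differ by $o(1)e^{-\delta w|t-t'|/4}$.

The limit of this Green function as $t\downarrow t'$ is a flat projection. Its image consists of the solutions for which $e^{\mu t}s$ decays at $+\infty$, and its kernel of those for which $e^{\mu t}s$ decays at $-\infty$. As $\mu$ varies, the images and the kernels are nested. The successive differences are therefore complementary projections $\Pi_a=\pi_a+o(1)$, flat along the line.

By (6) and (8), a nonzero solution in the image of $\Pi_a$ satisfies $|\frac d{dt}\log|s|+\mu_a|\le\delta w/10$. Hence this image consists exactly of the solutions with
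$$|s(t)|=O\bigl(\exp(-\mu_at+\delta w|t|/2)\bigr)\qquad(t\to\pm\infty).\tag{9}$$
All of this remains valid for nearby lines, nearby $z'$ and nearby $\lambda$.

*Flatness along $X$.* Fix $\lambda$, and move the line and $z'$ smoothly with a parameter $\tau$. The first assertion of Lemma 5.2 gives $\theta(z_1\partial_1)=O(|\zeta|)$ and $\theta(\partial_k)=O(|\zeta|)$ for $k\geq2$, locally uniformly in $z'$. So a section which is flat on the family of lines satisfies $|\partial_\tau\log|s||\le C(1+|t|)$. A small change of $\tau$ thus changes its growth rates only slightly. By (9), parallel transport preserves the image of $\Pi_a$.

*Flatness along $\lambda$.* Fix the line and vary $\lambda$. The Neumann series shows that $\Pi_a$ is holomorphic in $\lambda$, with a bound independent of $t$. By Cauchy's estimate and (7), the endomorphism
$$\xi=\lambda\partial_\lambda\Pi_a+[\mathcal A,\Pi_a]$$
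grows subexponentially in $t$. It is flat along the line, because $\mathbb D$ is flat. By (9), it preserves the image of every $\Pi_b$, so it commutes with $\Pi_a$. Differentiating $\Pi_a^2=\Pi_a$ gives $\xi=\xi\Pi_a+\Pi_a\xi$. Hence $\xi=0$.

*Symmetries.* The points $(\lambda,z)\in\Omega_j$ and $(\sigma\lambda,z)\in\Omega_{j+2}$ determine the same line, with opposite orientations. For flat sections $s$ of $\mathcal E_a^j$ and $s'$ of $\mathcal E_b^{j+2}$, the pairing $h(s,s')$ is constant along it. If $a\ne b$, then $|s||s'|$ tends to $0$ at one end, so the pairing vanishes. This is the adjointness relation. A real structure preserves norms, $w$ and $\arg\lambda$, and hence (9). ∎

By (8), a nonzero flat section of $\mathcal E_a^j$ satisfies, along the radial rays of a slice,
$$\frac{\partial\log|s|}{\partial|\zeta|}=-w\bigl(\operatorname{Re}(c_ae^{i\phi})+o(1)\bigr),\qquad\phi=\arg(\zeta/\lambda).\tag{10}$$

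### 5.4 Construction of the reduction

Let $O_j\subset\Omega_j\cap\Omega_{j+1}$ be a thin sector around $\arg(\zeta/\lambda)=\phi_j+\pi/4$, with $O_{j+2}=\sigma(O_j)$. On $O_j$, the radial growth rates (10) are separated. So both $\mathcal E^j_\bullet$ and $\mathcal E^{j+1}_\bullet$ split the filtration by radial growth. The Stokes factor
$$G_j=\sum_a\Pi_a^{j+1}\Pi_a^j$$
is flat and bounded, maps $\mathcal E_a^j$ to $\mathcal E^{j+1}_a$, and induces the identity on the graded pieces. Hence $n_j=\log G_j$ is flat, bounded, and strictly lowers the filtration. Integrating (10) from $|\zeta|/2$ to $|\zeta|$ gives
$$|n_j|\le Ce^{-\epsilon w|\zeta|}.\tag{11}$$
Since $G_j^{-1}=\sum\Pi_a^j\Pi_a^{j+1}$, Lemma 5.3 also gives $n_{j+2}(\sigma\lambda)^\dagger=-n_j(\lambda)$.

Choose smooth functions $\chi_j$ of $\arg(\zeta/\lambda)$ on $O_j$, with $\chi_{j+2}\circ\sigma=\chi_j$, equal to $0$ near the edge facing $\phi_j$ and to $1$ near the edge facing $\phi_{j+1}$. Define
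$$B=-\sum_j n_j\,d\chi_j.$$
Outside the $O_j$ we have $B=0$, and on $O_j$ we have $\mathbb D+B=e^{\chi_jn_j}\,\mathbb D\,e^{-\chi_jn_j}$. So $\mathbb D+B$ is flat and preserves $S$ and any real structure.

Since $n_j$ is flat, each of its derivatives is bounded, locally on $X^*$, by $|n_j|$ times a power of $w$. By (11), $B$ extends smoothly to $\lambda=0,\infty$, vanishes there to infinite order, and satisfies the estimate in Proposition 5.1.

Define $\Pi_a'$ to be $\Pi_a^j$ between $O_{j-1}$ and $O_j$, and $e^{\chi_jn_j}\Pi^j_ae^{-\chi_jn_j}$ on $O_j$. These formulas match. They give $S$-orthogonal projections on $\mathbb C^*\times X^*$ which are flat for $\mathbb D+B$. Being bounded and holomorphic for the new structure, they extend across $\lambda=0$ and $\lambda=\infty$. Let $\mathcal G_a$ be their images.

At $\lambda=0$ the Higgs bundle is unchanged, and $\Pi_a'$ commutes with $\theta$, hence with $\pi_a$. Commuting projections which are close are equal, so $\Pi_a'=\pi_a$ there.

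### 5.5 Comparison with the Stokes filtration

It remains to identify $\mathcal G_a$. The reduction of [Mo2] is described as follows (see also the review in [Mo3, §§5.1, 6.3]).

* On a small multi-sector there is a flat filtration $\mathcal F$, in which $b<a$ means $-\operatorname{Re}(b/\lambda)<-\operatorname{Re}(a/\lambda)$. Its graded pieces have the ranks of the $E_a$. Flat sections of $\mathcal F_a$ satisfy $\log|s|\le-\operatorname{Re}((\lambda^{-1}+\bar\lambda)a)+o(|\zeta|)$ as $z_1\to0$.
* The graded pieces are glued to form $\mathrm{Gr}_a$. It is extended across $\lambda=0,\infty$ so that, on each small sector, frames of $\bigoplus\mathrm{Gr}_a$ lift to frames of $\mathcal E$ which are bounded and have bounded inverse.

Take a small multi-sector in $\Omega_j$. Suppose that a flat section of $\mathcal F_a$ has a nonzero component in $\mathcal E^j_b$. Then (10) forces $-\operatorname{Re}(b/\lambda)\le-\operatorname{Re}(a/\lambda)$ throughout the sector. For $b\neq a$ the inequality is strict in the interior, since $\arg\zeta$ varies. Comparing ranks, we get $\mathcal F_a=\bigoplus_{b\le a}\mathcal E_b^j$.

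Thus $\mathrm{Gr}_a\simeq\mathcal E_a^j$ on $\Omega_j$, with transition maps $G_j$. This is a flat isomorphism $\mathrm{Gr}_a\simeq\mathcal G_a$ over $\mathbb C^*$, compatible with the pairings and real structures. Applying the $\Pi_a^j$ to a lifted frame keeps it bounded and does not change its determinant. So the isomorphism and its inverse are bounded near $\lambda=0,\infty$, and they extend there.

This finishes the proofs of Proposition 5.1 and Theorem 1.1. ∎

## 6 An application to HS-orbit

### 6.1 Statement

Let $V$ be an integrable twistor structure with a perfect pairing of weight $0$. Assume that it requires no ramification: its formal summands at $0$ have the form $d(c/\lambda)+(\text{regular})$, and similarly at $\infty$.

Pull back its two charts by $\lambda\mapsto\lambda z$ and $\lambda^{-1}\mapsto\lambda^{-1}\bar z$, and glue them by radial parallel transport. This gives a family $\mathrm{HS}(V)$ over $z\in\mathbb C^*$. We say that $V$ *induces an HS-orbit* if the family is pure and polarized for small $z$.

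The Stokes structures of $V$ are *compatible* if parallel transport along each ray identifies the Stokes filtrations at $0$ and $\infty$, with $c/\lambda$ corresponding to $\bar c\lambda$. The graded pieces then glue to integrable twistor structures $\mathrm{Gr}_cV$.

**Theorem 6.1** ([Mo3, §8.2]). *If $V$ induces an HS-orbit $\mathcal E$, then its Stokes structures are compatible and $\mathrm{HS}(\mathrm{Gr}_cV)\simeq\mathrm{Gr}_{c/z}\mathcal E$. In particular, each $\mathrm{Gr}_cV$ induces an HS-orbit.*

For a TERP structure, the chart at $\infty$ is the complex conjugate of the chart at $0$. So compatibility means that the Stokes filtrations are real. By [HS1, Theorem 9.3], a regular singular TERP structure which induces an HS-orbit is mixed. Applying this to the graded pieces, we obtain the remaining implication of the conjecture in [HS1].

**Corollary 6.2.** *A TERP structure which requires no ramification and induces an HS-orbit is a mixed TERP structure.* ∎

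### 6.2 Proof of Theorem 6.1

Let $U_V$ be the leading coefficient of the connection of $V$ at $0$. Its eigenvalues are the numbers $-c$. On $\mathcal E$ we have $\theta=U_V\,dz/z^2$ and $U=U_V/z$. So Section 5 applies with $\zeta=1/z$ and $a=c/z$, and $U$ has the single eigenvalue $-a$ on $\mathcal G_a$.

Fix a small $z$. In a suitable norm, the nilpotent part of $U$ is as small as we like. Hence, along each ray, a nonzero flat section of $\mathcal G_a$ satisfies
$$\log|s|=-\operatorname{Re}(a/\lambda)+o(|\lambda|^{-1})\quad(\lambda\to0),\qquad\log|s|=-\operatorname{Re}(\bar a\lambda)+o(|\lambda|)\quad(\lambda\to\infty).$$
The same holds for flat sections of $\mathcal E_a^j$ on the sector from $O_{j-1}$ to $O_j$ inclusive, because the gauge transformations of Subsection 5.4 and their inverses are bounded.

The Stokes filtrations at $\lambda=0$ and $\lambda=\infty$ are determined by these growth rates. The argument of Subsection 5.5 therefore shows that the single decomposition $\bigoplus\mathcal E_a^j$ splits both of them, and that their graded pieces glue to $\mathcal G_a$. Since $\operatorname{Re}(\bar a\lambda)=|\lambda|^2\operatorname{Re}(a/\lambda)$, the two orders agree. So the Stokes structures of $\mathrm{HS}(V)$ at $z$ are compatible.

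For $z>0$, this fibre has the same flat sections along rays as $V$, so the Stokes structures of $V$ are compatible too. Finally, Stokes filtrations and their graded pieces commute with rescaling the coordinate. Hence $\mathrm{HS}(\mathrm{Gr}_cV)\simeq\mathcal G_{c/z}=\mathrm{Gr}_{c/z}\mathcal E$, which is pure and polarized for small $z$. ∎
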